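\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\prank}{prank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\chr}{char}

\title{A short proof of a polynomial bound for the partition rank\\ in terms of the analytic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analytic rank of a tensor over a finite field measures how far its values are from being equidistributed, and its partition rank is the number of products of lower order tensors needed to express it. Janzer and Mili\'cevi\'c proved that the second is bounded by a polynomial in the first. We give a short, self-contained proof of this theorem: over any finite field, an order $d$ tensor of analytic rank at most $r$, where $r\geq 1$, has partition rank at most $(4r)^{d-1}(d^4\log_2 4r)^{(d-1)^2}$. The argument consists of Jensen's inequality, a field extension and the expansion of one determinant. Sharper bounds are known, by considerably longer proofs.
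\end{abstract}

\section{Introduction}

\subsection{Biased polynomials and their rank}

Let $\F$ be a finite field and let $\chi$ be a nontrivial additive character of $\F$. A basic principle of higher order Fourier analysis is that a polynomial over $\F$ can fail to be equidistributed only if it is built from a few polynomials of smaller degree.

\begin{definition}
Let $P:\F^N\to\F$ be a polynomial of degree $d\geq 2$. Its \emph{bias} is $\bias_\chi(P)=\E_x\,\chi(P(x))$, where $\E$ denotes the uniform average. Its \emph{rank}, $\rank(P)$, is the least $s$ such that $P$ is a function of some $s$ polynomials of degree less than $d$.
\end{definition}

Green and Tao \cite{GT} established the principle for prime fields of size greater than $d$. It was extended by Kaufman and Lovett \cite{KL} and by Bhowmick and Lovett \cite{BL}, in each case with Ackermann-type bounds. Polynomial bounds first came from the work of Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil} on tensors. Our proof yields them in the following form, where
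\[
R=2\bigl(2^{d+1}\log_{|\F|}(1/\epsilon)\bigr)^{d^4}+1.
\]

\begin{theorem}\label{thm:bias}
Let $P:\F^N\to\F$ be a polynomial of degree $d$, where $2\leq d<\chr(\F)$, and let $0<\epsilon\leq 1/|\F|$. If $|\bias_\chi(P)|\geq\epsilon$, then $\rank(P)\leq R$.
\end{theorem}

For $f:\F^N\to\mathbb{C}$, put $\Delta_yf(x)=f(x+y)\overline{f(x)}$. The Gowers norms are given by $\|f\|_{U^d}^{2^d}=\E_{x,y_1,\dots,y_d}\,\Delta_{y_1}\cdots\Delta_{y_d}f(x)$.

\begin{theorem}\label{thm:gowers}
Theorem \ref{thm:bias} remains true under the weaker hypothesis $\|\chi\circ P\|_{U^d}\geq\epsilon$.
\end{theorem}

The hypothesis is weaker because $|\E_xf(x)|=\|f\|_{U^1}\leq\|f\|_{U^d}$. So only Theorem \ref{thm:gowers} needs a proof, and we give it at the end of the next subsection.

\subsection{The analytic rank and the partition rank}

Let $d\geq 2$. By an \emph{order $d$ tensor} we mean a multilinear form $T:V_1\times\dots\times V_d\to\F$ on finite dimensional $\F$-vector spaces. The next two definitions are due to Gowers and Wolf \cite{GW} and to Naslund \cite{Nas}, respectively.

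\begin{definition}
Put $\bias(T)=\E_{x_1,\dots,x_d}\,\chi(T(x_1,\dots,x_d))$. The \emph{analytic rank} of $T$ is $\arank(T)=-\log_{|\F|}\bias(T)$.
\end{definition}

\begin{remark}\label{rem:bias}
The average of $\chi$ over the values of a linear form is $1$ if the form is zero, and $0$ otherwise. Averaging over $x_d$ first, we see that $\bias(T)$ is the probability that $T(x_1,\dots,x_{d-1},\cdot)$ is the zero form on $V_d$.
\end{remark}

\begin{definition}
The \emph{partition rank} $\prank(T)$ is the least number of summands in an expression of $T$ as a sum of products $A(x_I)B(x_{[d]\setminus I})$. Here $x_I=(x_j)_{j\in I}$, the factors $A$ and $B$ are multilinear, and $I$ is a non-empty proper subset of $[d]$ which may vary with the summand. This definition makes sense over any field.
\end{definition}

The inequality $\arank(T)\leq\prank(T)$ is due to Kazhdan and Ziegler \cite{KZ} and to Lovett \cite{Lov}. Polynomial bounds in the reverse direction were found independently by Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil}. The main theorem of \cite{Jan} states that if $\arank(T)\leq r$ and $r\geq 1$, then
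\begin{equation}\label{eq:janzer}
\prank(T)\leq (c\log|\F|)^{c'(d)}\,r^{c'(d)},\qquad c'(d)=4^{d^d},
\end{equation}
for an absolute constant $c$. (Logarithms with no base shown are to base $2$.) Its proof is an induction on $d$ that rests on Sanders's version of Bogolyubov's lemma.

The dependence on $r$ has since been improved. Cohen and Moshkovitz \cite{CM} used algebraic geometry to get a linear bound over fields that are large in terms of $r$. Moshkovitz and Zhu \cite{MZ1} got $O_d(r\log 2r)$ over all finite fields by developing a theory of local rank. Very recently Chen and Ye \cite{CY2} reached $O_d(r)$. They combine a theorem of Mili\'cevi\'c on dense multilinear varieties, the differential Schur complement of \cite{MZ2}, and a new elimination procedure.

The purpose of this paper is to give a much simpler proof of \eqref{eq:janzer}. We do not recover the linear or quasi-linear bounds. On the other hand, the proof takes about two pages, has no induction on $d$, and quotes nothing from the literature.

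\begin{theorem}\label{thm:main}
Let $T$ be a tensor of order $d\geq 2$ over a finite field, let $r\geq 1$, and suppose that $\arank(T)\leq r$. Then
\[
\prank(T)\leq (4r)^{d-1}\,(d^4\log 4r)^{(d-1)^2}\leq (2r)^{d^4}.
\]
\end{theorem}

Since $d^4\leq 2^{d^2}\leq 4^{d^d}$ and $\log|\F|\geq 1$, this gives \eqref{eq:janzer} with $c=2$, for every $d\geq 2$ and every finite field.

\begin{proof}[Proof of Theorem \ref{thm:gowers}]
We use the standard reduction, as in \cite{Jan}. Let $D_yP(x)=P(x+y)-P(x)$ and $T(y_1,\dots,y_d)=D_{y_1}\cdots D_{y_d}P(x)$. Checking on monomials, we see that $T$ is independent of $x$ and multilinear, and that $W(x)=P(x)-T(x,\dots,x)/d!$ has degree less than $d$. Also $\bias(T)=\|\chi\circ P\|_{U^d}^{2^d}\geq\epsilon^{2^d}$. So Theorem \ref{thm:main} applies with $r=2^d\log_{|\F|}(1/\epsilon)\geq 1$. It follows that $P-W$ is a sum of at most $(2r)^{d^4}$ products of two polynomials of degree less than $d$. Hence $\rank(P)\leq 2(2r)^{d^4}+1=R$.
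\end{proof}

Several ideas in the proof of Theorem \ref{thm:main} have earlier sources. That a polynomial equation satisfied by all restrictions of a tensor can be differentiated to bound its partition rank is an idea of Draisma \cite{Dra} and of Bik, Draisma and Eggermont \cite{BDE}. The work closest to ours is that of Bik, Draisma, Lampert and Ziegler \cite{BDLZ}. They use this idea, with equations obtained from a dimension count, to show that over a finite field border partition rank $r$ implies partition rank $O_d(r^{d-1}\log r)$. Extracting the multilinear part of an identity at a point of maximal rank is central to \cite{CM,MZ1,MZ2}, and the passage to an extension field of logarithmic degree is used in \cite{MZ1}. Our Lemma \ref{lem:jensen} is a crude common form of two known facts: the analytic rank is monotone under restriction \cite{Lov} and stable under field extension \cite{CY1}.

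What we add is the choice of equations. We evaluate $T$ on a \emph{grid} of vectors. Large bias then directly forces the maximal minors of the resulting matrix to vanish, and a single minor already contains the required decomposition.

\section{The proof of Theorem \ref{thm:main}}

\subsection{Notation and two preliminary lemmas}

Throughout, $k=d-1$, $q=|\F|$ and $V_j=\F^{N_j}$. If $\K$ is an extension of $\F$, then $T_\K:\K^{N_1}\times\dots\times\K^{N_d}\to\K$ is the $\K$-multilinear form with the same coefficients as $T$. The first lemma is well known (see, for example, \cite{BDLZ}).

\begin{lemma}\label{lem:descent}
If $[\K:\F]=m$, then $\prank(T)\leq m\prank(T_\K)$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_m$ be a basis of $\K$ over $\F$, and let $\pi:\K\to\F$ be $\F$-linear with $\pi(1)=1$. Take a shortest decomposition $T_\K=\sum_iA_iB_i$ and restrict it to vectors with entries in $\F$. On such vectors we can write $A_i=\sum_{s=1}^m\omega_sA_{i,s}$, where the $A_{i,s}$ are $\F$-valued and multilinear. Applying $\pi$ gives $T=\sum_{i,s}A_{i,s}\cdot\pi(\omega_sB_i)$.
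\end{proof}

For a multilinear map $f$ between finite dimensional $\F$-vector spaces, let $z(f)$ be the probability that $f$ vanishes at a uniformly random point.

\begin{lemma}\label{lem:jensen}
Let $f:V_1\times\dots\times V_k\to W$ be multilinear, and let $\phi_{j,s}:U_j\to V_j$ be linear maps for $j\in[k]$ and $s\in[m]$, where all the spaces are finite dimensional over $\F$. If $\lambda_j\in U_j$ are chosen uniformly and independently, then
\[
\P\bigl[f(\phi_{1,s_1}\lambda_1,\dots,\phi_{k,s_k}\lambda_k)=0\text{ for all }s_1,\dots,s_k\in[m]\bigr]\geq z(f)^{m^k}.
\]
\end{lemma}

\begin{proof}
Write $x'=(x_2,\dots,x_k)$, and define a multilinear map $g:U_1\times V_2\times\dots\times V_k\to W^m$ by $g(\lambda_1,x')=\bigl(f(\phi_{1,s}\lambda_1,x')\bigr)_{s\in[m]}$. If the linear map $f(\cdot,x')$ has rank $\rho(x')$, then $g(\cdot,x')$ has rank at most $m\rho(x')$. By Jensen's inequality,
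\[
z(g)\geq\E_{x'}\,q^{-m\rho(x')}\geq\bigl(\E_{x'}\,q^{-\rho(x')}\bigr)^m=z(f)^m.
\]
Now apply the same step to the second argument of $g$, and so on up to the $k$th argument.
\end{proof}

\subsection{The main lemma and the deduction of the theorem}

\begin{definition}
Let $S:\K^{N_1}\times\dots\times\K^{N_d}\to\K$ be a tensor over a field $\K$. An \emph{$n$-grid} is a family $u$ of vectors $u_{j,i}\in\K^{N_j}$, where $j\in[k]$ and $i\in[n]$. For $b\in[n]^k$ we write $u_b=(u_{1,b_1},\dots,u_{k,b_k})$. We call $S$ \emph{$n$-dependent} if, for every $n$-grid $u$, the $n^k$ linear forms $S(u_b,\cdot)$, $b\in[n]^k$, are linearly dependent over $\K$.
\end{definition}

The following is our main lemma. It is proved in Subsection \ref{sec:proof}.

\begin{lemma}\label{lem:main}
If $S$ is an $n$-dependent tensor of order $k+1$ over a field $\K$ with $|\K|>n^{k-1}$, then $\prank(S)<(n+1)^k$.
\end{lemma}

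Its hypothesis is supplied by the next lemma.

\begin{lemma}\label{lem:dependent}
Suppose that $\arank(T)\leq r$, that $[\K:\F]=m$ and that $|\K|>k$. Then $T_\K$ is $n$-dependent for every integer $n\geq rm^{k-1}+1$.
\end{lemma}

\begin{proof}
Suppose instead that the forms $T_\K(u_b,\cdot)$ are linearly independent for some $n$-grid $u$ over $\K$. Choose $\lambda_1,\dots,\lambda_k\in\K^n$ uniformly and independently, and put $v_j=\sum_{i=1}^n\lambda_{j,i}u_{j,i}$. We estimate in two ways the probability $p$ that $T_\K(v_1,\dots,v_k,\cdot)$ is the zero form.

On the one hand,
\[
T_\K(v_1,\dots,v_k,\cdot)=\sum_{b\in[n]^k}\lambda_{1,b_1}\cdots\lambda_{k,b_k}\,T_\K(u_b,\cdot).
\]
By linear independence this is zero only if some $\lambda_j$ is the zero vector. So $p\leq kq^{-mn}$.

On the other hand, let $\omega_1,\dots,\omega_m$ be a basis of $\K$ over $\F$. Then $v_j=\sum_{s=1}^m\omega_s\,\phi_{j,s}\lambda_j$ for certain $\F$-linear maps $\phi_{j,s}:\K^n\to\F^{N_j}$. By multilinearity, $T_\K(v_1,\dots,v_k,\cdot)$ is zero whenever all $m^k$ forms $T(\phi_{1,s_1}\lambda_1,\dots,\phi_{k,s_k}\lambda_k,\cdot)$ are zero. The map $f(x_1,\dots,x_k)=T(x_1,\dots,x_k,\cdot)\in V_d^*$ has $z(f)\geq q^{-r}$ by Remark \ref{rem:bias}. So Lemma \ref{lem:jensen} gives $p\geq q^{-rm^k}$.

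Together the two estimates give $k\geq q^{m(n-rm^{k-1})}\geq q^m=|\K|$, a contradiction.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
\ell=\lceil\log 2r\rceil,\qquad m=d^4\ell,\qquad n=\lceil rm^{d-2}\rceil+1,
\]
and let $\K$ be the extension of $\F$ of degree $m$. We have $3r\leq 2^{2\ell}$ and $m\leq 2^{d^2}2^{\ell-1}\leq 2^{d^2\ell}$, so $n\leq 3rm^{d-2}\leq 2^{d^3\ell}$. Hence $|\K|\geq 2^{d^4\ell}$ exceeds both $n^{k-1}$ and $k$. By Lemma \ref{lem:dependent}, $T_\K$ is $n$-dependent. Lemmas \ref{lem:descent} and \ref{lem:main} now give
\[
\prank(T)\leq m(n+1)^{d-1}\leq m\,(4rm^{d-2})^{d-1}\leq(4r)^{d-1}m^{(d-1)^2}.
\]
As $m\leq d^4\log 4r$, the first inequality of the theorem follows. For the second, note that $4r\leq(2r)^2$, that $d^4\log 4r\leq 2^{d^2}\cdot 2r\leq(2r)^{d^2+1}$, and that $2(d-1)+(d^2+1)(d-1)^2\leq d^4$.
\end{proof}

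\subsection{An outline of the proof of Lemma \ref{lem:main} for $d=3$}

Take a grid on which the forms $S(u_{1,i},u_{2,i'},\cdot)$ span a space of the largest possible dimension, and select a basis from among them. Some form is left over, say the one with $i=i'=1$. Now replace $u_{1,1}$ by $u_{1,1}+x_1$ and $u_{2,1}$ by $u_{2,1}+x_2$. The dimension cannot go up, so Cramer's rule gives a linear relation between the leftover form and the basis forms, with coefficients that are polynomials in $x_1,x_2$.

Consider the part of this relation that is bilinear in $(x_1,x_2)$. The leftover form is the only one in which both arguments have moved, so $S(x_1,x_2,y)$ appears just once, and its coefficient is a non-zero constant. Every other term has one of the shapes
\[
\alpha(x_2)\,S(x_1,u_{2,i'},y),\qquad \beta(x_1)\,S(u_{1,i},x_2,y),\qquad \gamma(x_1,x_2)\,S(u_{1,i},u_{2,i'},y).
\]
This expresses $S$ as a sum of at most $2n+n^2$ products. The same argument works for all $d$.

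\subsection{The proof of Lemma \ref{lem:main}}\label{sec:proof}

\begin{proof}
Among all pairs consisting of an $n$-grid $u$ and a set $B\subseteq[n]^k$ for which the forms $S(u_b,\cdot)$, $b\in B$, are linearly independent, choose one with $|B|$ maximal. Since $S$ is $n$-dependent, there is some $a\in[n]^k\setminus B$. By linear independence, we can choose vectors $w_c\in\K^{N_d}$, $c\in B$, such that the matrix $\bigl(S(u_b,w_c)\bigr)_{b,c\in B}$ is the identity.

For $x=(x_1,\dots,x_k)$ with $x_j\in\K^{N_j}$, let $u(x)$ be the grid obtained from $u$ by adding $x_j$ to $u_{j,a_j}$ for each $j\in[k]$. For $y\in\K^{N_d}$, define
\[
D(x,y)=\det\begin{pmatrix}
\bigl(S(u(x)_b,w_c)\bigr)_{b,c\in B} & \bigl(S(u(x)_b,y)\bigr)_{b\in B}\\[4pt]
\bigl(S(u(x)_a,w_c)\bigr)_{c\in B} & S(u(x)_a,y)
\end{pmatrix}.
\]
By the maximality of $|B|$, the forms $S(u(x)_b,\cdot)$, $b\in B\cup\{a\}$, are linearly dependent for every $x$. So $D(x,y)=0$ for all $x$ and $y$.

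Now regard $D$ as a polynomial in the coordinates of $x$ and $y$. It is linear in $y$. The vector $x_j$ occurs only in the rows $b$ with $b_j=a_j$. There are at most $n^{k-1}$ such rows, and their entries have degree at most $1$ in $x_j$. Thus $D$ has degree at most $n^{k-1}<|\K|$ in each variable. As it vanishes everywhere, it is the zero polynomial. Expanding along the last column, we obtain a polynomial identity
\begin{equation}\label{eq:cramer}
\sum_{b\in B\cup\{a\}}C_b(x)\,S(u(x)_b,y)=0,
\end{equation}
in which the cofactors $C_b$ are polynomials in $x$, and $C_a(0)=1$ by the choice of the $w_c$.

Let $J(b)=\{j\in[k]:b_j=a_j\}$. By multilinearity,
\[
S(u(x)_b,y)=\sum_{I\subseteq J(b)}S_{b,I}(x_I,y),
\]
where $S_{b,I}(x_I,y)$ is the value of $S$ with $x_j$ in the positions $j\in I$, with $u_{j,b_j}$ in the positions $j\in[k]\setminus I$, and with $y$ in the last position. Let $C_{b,I}$ be the sum of those terms of $C_b$ that have degree $0$ in $x_j$ for each $j\in I$ and degree $1$ in $x_j$ for each $j\in[k]\setminus I$. This is a multilinear form in $x_{[k]\setminus I}$. Keeping only the terms of \eqref{eq:cramer} that have degree exactly $1$ in each of $x_1,\dots,x_k$, we get
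\begin{equation}\label{eq:final}
\sum_{b\in B\cup\{a\}}\ \sum_{I\subseteq J(b)}C_{b,I}(x_{[k]\setminus I})\,S_{b,I}(x_I,y)=0.
\end{equation}

The set $I=[k]$ occurs only for $b=a$, and the corresponding summand is $C_a(0)S(x,y)=S(x,y)$. In every other summand $[k]\setminus I$ is non-empty and the second factor has $y$ as an argument, so the summand has partition rank at most $1$. Finally, the total number of summands in \eqref{eq:final} is at most
\[
\sum_{b\in[n]^k}2^{|J(b)|}=\bigl(2+(n-1)\bigr)^k=(n+1)^k.
\]
Therefore $\prank(S)\leq(n+1)^k-1$.
\end{proof}

\end{document}
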